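# Support Vector Networks beyond Polynomial Sample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how support vector machines (SVMs) learn a random rule when the number $m$ of examples need not be polynomial in the input dimension. For dot-product kernels on the hypercube, one spectral formula gives the smallest achievable error up to a constant factor, for all but the largest exponential sample sizes. The plateau heights of replica theory are the exact optimal errors, even at growing degree. The hard-margin SVM follows the same formula into the exponential regime. It loses at most a factor $m^{o(1)}$, and only a constant where the curve varies slowly. Explicit learning curves follow for Laplace, Gaussian and rational kernels.

PACS numbers: 87.10.+e, 05.90.+m

Statistical mechanics judges a learning machine by its typical error on a random rule. For SVMs [1], the basic result of this kind is due to Dietrich, Opper and Sompolinsky [2]. For inputs on the $N$-dimensional hypercube and $m=\alpha N^l$ with $l$ fixed, their replica calculation predicts a staircase. Components of the rule below degree $l$ are learnt, those above it act as noise, and between two scales the error rests on a plateau. Gibbs learning shows similar steps [3]. Replica theory has since been applied to kernels of infinite complexity [4] and to Gaussian features with power-law spectra [5]. For kernel regression the staircase is a theorem, with exact constants at each fixed degree [6,7] and a non-asymptotic version [8].

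For a kernel that is not a polynomial, however, every plateau has positive height. The entire decay of the error to zero then takes place outside the polynomial regime. General bounds do not describe this decay for the hard-margin SVM. The spectral bounds of Ref. [9] require a soft margin with a tuned penalty. The hard-margin bounds, including the recent sharp one [10], use either the feature dimension or the squared weight norm. Here the former can be $2^N$, and our bound on the latter exceeds $m$.

In this letter we treat all degrees at once, without replicas, and prove matching lower bounds for every learning algorithm. To our knowledge, these are the first learning curves for this model at superpolynomial sample sizes.

Let the inputs be independent and uniform on $\{-1,1\}^N$, and write $t=x\cdot x'/N$. We allow any function $k(t)=\sum_{p\ge0}k_pt^p$ with $k_p\ge0$, $k(1)=1$ and $k(0)\le1/2$. It may depend on $N$. With $\chi_\rho(x)=\prod_{i\in\rho}x_i$, the kernel is

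$$K(x,x')=k(t)=\Psi(x)\cdot\Psi(x'),\qquad \Psi_\rho=\sqrt{\Lambda_{|\rho|}}\,\chi_\rho,\qquad \rho\subseteq\{1,\dots,N\}. \tag{1}$$

The teacher's field is $f=B\cdot\Psi$, where $B$ is a standard Gaussian vector, and the labels are $\sigma=\operatorname{sign}f$. Reference [2] uses $B_\rho=\pm1$. We take Gaussian coefficients of the same variance, because a binary teacher can be identified exactly from enough examples.

The SVM is the shortest vector $w$ with $\sigma_\mu\,w\cdot\Psi(x^\mu)\ge1$ for all examples. It exists almost surely, since a multiple of $B$ satisfies these constraints. Let $\epsilon_g(m)$ be its error, averaged over teacher and examples, with a zero field counted as a mistake. Let $\epsilon_{\rm opt}(m)\le\epsilon_g(m)$ be the smallest such average over all algorithms.

Put $n_l=\binom Nl$, $D_l=\sum_{j\le l}n_j$ and $\tau_l=\sum_{j>l}n_j\Lambda_j$, with $D_{-1}=0$ and $\tau_{-1}=1$. Define

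$$\mathcal E(m)=\min_{-1\le l\le N}\Big(\frac{D_l}{m}+\sqrt{\tau_l}\Big),\qquad \epsilon^{(l)}=\frac1\pi\arccos\sqrt{1-\tau_l}. \tag{2}$$

For fixed $k$ and $l$, $\epsilon^{(l)}$ tends to the plateau height of Ref. [2] as $N\to\infty$. The function $\mathcal E$ is nonincreasing, and $1/m\le\mathcal E(m)\le1$ for $m\ge1$.

**Theorem 1.** *Let $0<\delta<1$, $N\ge N_0(\delta)$ and $1\le m\le2^{(1-\delta)N}$. With positive constants depending only on $\delta$,*

$$c\,\mathcal E(m)\le\epsilon_{\rm opt}(m)\le C\,\mathcal E(m). \tag{3}$$

*Moreover,*

$$\epsilon_{\rm opt}(m)\ge\epsilon^{(l)}\Big[1-C\Big(\frac{m\epsilon^{(l)}}{n_{l+1}}+2^{-\delta N/2}\Big)^{1/7}\Big]\qquad(l\le N/2-2), \tag{4}$$

$$\sqrt{\epsilon_{\rm opt}(m)}\le\sqrt{\epsilon^{(l)}}+\sqrt{\frac{D_l}{m}\ln\frac{em}{D_l}}\qquad(1\le D_l\le m). \tag{5}$$

Thus $\epsilon_{\rm opt}/\epsilon^{(l)}\to1$ whenever $D_l\ln(e/\epsilon^{(l)})\ll m\epsilon^{(l)}\ll n_{l+1}$, however large the degree and however small the error. The steps are located by $m\epsilon$, the number of examples near the decision boundary, rather than by $m$.

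**Theorem 2.** *Let $3\le m\le e^{N/200}$, and set*

$$\lambda=\ln m,\qquad \kappa=\frac{\ln N}{\ln(N/\lambda)},\qquad L=\lambda^{30\kappa},\qquad R=\frac{\mathcal E(m/L)}{\mathcal E(mL)}.$$

*With a universal constant $C$,*

$$\epsilon_g(m)\le C\min(L,R^3)\,\mathcal E(m). \tag{6}$$

The factor $L$ is at most a fixed power of $\ln m$ when $\ln m\le N^{1-\delta}$, and $\ln L=O((\ln\ln m)^2)$ always. Hence the SVM is optimal up to a factor $m^{o(1)}$ throughout this range. It is optimal up to a constant wherever $R$ is bounded.

We begin the derivation with the spectrum. Constants $c,C$ may change from line to line, $\Phi$ is the normal distribution function, and $h$ is the binary entropy in nats. Subscripts $\le l$ and $>l$ denote restriction to those degrees.

For $|\rho|=j$ we have $\Lambda_j=\mathbb E[\chi_\rho\,k(\sum_ix_i/N)]$. Taking $1,2\notin\rho$ gives

$$\Lambda_j-\Lambda_{j+2}=\mathbb E\Big[(1-x_1x_2)\chi_\rho\,k\Big(\sum_ix_i/N\Big)\Big]=\mathbb E\Big[\chi_\rho\,k\Big(\sum_{i>2}x_i/N\Big)\Big]\ge0,$$

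a monotonicity noted in Ref. [11]. Therefore

$$\max_{j>l}\Lambda_j\le\tau_l/n_{l+1}\qquad(l\le N/2-2). \tag{7}$$

We also use $|K|\le(1+|t|)/2$, and $D_l\le2n_l$ for $l\le N/3$. If $D_l\le2^{(1-\delta)N}$, then $l/N$ is bounded away from $1/2$ and $D_{l+1}\le Cn_{l+1}$.

The proof of Theorem 1 starts from a bound on the information carried by the labels, in the spirit of Ref. [12]. Choose $0<s\le\sqrt{\tau_l}$ and put $\psi=(s/\sqrt{\tau_l})\Psi_{>l}$. We can write $f=f_0+Z$, where $Z=\xi\cdot\psi$, the vector $\xi$ is standard Gaussian, and $f_0$ is an independent Gaussian field of variance $1-s^2$. Let $\bar\xi$ be the mean of $\xi$ given $f_0$ and the training set.

A standard Gaussian vector conditioned on an event of probability $P$ has a mean of squared length at most $2\ln(1/P)$. By subadditivity of entropy,

$$\mathbb E|\bar\xi|^2\le2m\,\mathbb E\,h\big(\Phi(f_0(x)/s)\big)\le Cms. \tag{8}$$

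The last step is trivial for $s^2>1/2$. Otherwise $f_0(x)$ has a bounded density, and $h\circ\Phi$ is integrable.

For the lower bounds, let $l\le N/2-2$ and reveal $f_0$ to the learner, which can only help. For $u\ge1$ define

$$S=\{x:|f_0(x)|\le us\},\qquad T=\mathbb E_x[1_S\,\psi\psi^\top].$$

Call a pair of inputs close if $|t|>1-\delta'$. Choose $\delta'=\delta'(\delta)>0$ so that close pairs have probability $P_c\le2^{-(1-\delta/2)N}$.

If $s^2\le\delta'/8$ and the pair is not close, the correlation of $f_0(x)$ and $f_0(x')$ is at most $1-\delta'/4$ in modulus. Their joint density is then bounded, so $\mathbb P(x,x'\in S)\le Cu^2s^2$. For larger $s$ this bound is trivial. For close pairs we use $\mathbb P(x\in S)\le Cus$. By (7), the kernel $\psi(x)\cdot\psi(x')$ has mean square at most $s^4/n_{l+1}$. The Frobenius norm of $T$ thus satisfies

$$\mathbb E\|T\|_F^2=\mathbb E\big[1_S(x)1_S(x')\,(\psi(x)\cdot\psi(x'))^2\big]\le Cu^2s^5\,(s/n_{l+1}+P_c).$$

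Let $a=\bar\xi\cdot\psi(x)/s$ be the posterior mean of $Z(x)/s$ at a test point, and let $M=\mathbb E[\bar\xi\bar\xi^\top\mid f_0]$. Jensen's inequality gives $0\preceq M\preceq I$, so $\|M\|_F^2\le\operatorname{tr}M$. By Cauchy–Schwarz and (8),

$$\mathbb E[1_Sa^2]=s^{-2}\,\mathbb E\operatorname{tr}(TM)\le Cus\sqrt\eta,\qquad \eta=\frac{ms}{n_{l+1}}+mP_c. \tag{9}$$

To control the whole posterior we use two known facts [13]. Marginals of log-concave densities are log-concave (Prékopa). A law on the line with log-concave density relative to a standard Gaussian $G$ is the law of $g(G)$ for some $g$ with $0\le g'\le1$ (Caffarelli).

The posterior of $\xi$ is a Gaussian restricted to a polyhedron, so these facts apply to $Z(x)/s$. Its posterior variance $v$ obeys $v\le\mathbb Eg'^2\le\mathbb Eg'=\mathbb E[Gg(G)]$, by the Gaussian Poincaré inequality and integration by parts. Hence

$$r^2:=\mathbb E_G\,(g(G)-G)^2\le a^2+1-v.$$

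Averaging over training sets at fixed $f_0$ and $x$ gives $\mathbb E(a^2+v)=1$, so $\mathbb Er^2\le2\mathbb Ea^2$. By Chebyshev's inequality, the distribution functions of $g(G)$ and $G$ differ by at most $2r^{2/3}$. The conditional error of any learner is therefore at least $\Phi(-|f_0|/s)-2r^{2/3}$.

We average this bound over $S$. The full average of $\Phi(-|f_0|/s)$ is $\pi^{-1}\arcsin s$, and the complement of $S$ contributes at most $Cse^{-u^2/2}$. Hölder's inequality and (9) give $\mathbb E[1_Sr^{2/3}]\le Cus\eta^{1/6}$. Taking $u=\eta^{-1/42}$ yields

$$\epsilon_{\rm opt}(m)\ge\pi^{-1}\arcsin s-Cs\,\eta^{1/7}, \tag{10}$$

which is trivial if $\eta>1$.

The choice $s=\sqrt{\tau_l}$ proves (4). For the lower bound in (3), take the largest $l$ with $D_l\le m\mathcal E/2$. Then $\sqrt{\tau_l}\ge\mathcal E/2$ and $n_{l+1}\ge cm\mathcal E$. With $s=c_1\mathcal E$ we get $\eta\le Cc_1+2^{-\delta N/2}$. For small $c_1$ and large $N$, Eq. (10) gives $\epsilon_{\rm opt}\ge s/2\pi$.

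For the upper bound in (3), take $m+1$ examples and let $\bar B$ be the posterior mean of $B$. The posterior is a Gaussian restricted to a cone with inward unit normals $z_\mu=\sigma_\mu\Psi(x^\mu)$. The divergence theorem gives $\bar B=\sum_\mu\beta_\mu z_\mu$, with each distinct hyperplane counted once. Here $\beta_\mu$ is the Gaussian surface measure of the face, divided by the Gaussian measure of the cone. Thus

$$|\bar B|^2=\sum_\mu\beta_\mu\,\bar B\cdot z_\mu$$

is a sum of nonnegative terms.

Fix $\mu$, and condition on all inputs and on the other labels. Then $f(x^\mu)$ has a log-concave density $p$. Let $P_\pm$ be the probabilities of its two signs, and $b_\pm$ the corresponding conditional means of $|f(x^\mu)|$.

Suppose that $\min P_\pm>0$, so that the hyperplane is not repeated. Then $\beta_\mu=p(0)/P_{\sigma_\mu}$, and the $\mu$th term has conditional mean $p(0)(b_++b_-)$. By unimodality, $p\le p(0)$ on one half-line. On that side $b_\pm\ge P_\pm/(2p(0))$. The term therefore has conditional mean at least $\frac12\min P_\pm$, which is half the optimal error on example $\mu$.

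Summing over $\mu$, and applying Jensen's inequality and (8) with $\xi=B_{>l}$, we obtain

$$\tfrac12(m+1)\,\epsilon_{\rm opt}(m)\le\mathbb E|\bar B|^2\le D_l+C(m+1)\sqrt{\tau_l}.$$

This proves (3).

To prove (5), note that given the inputs and $B_{>l}$, the labels specify one of at most $(em/D_l)^{D_l}$ cells of a hyperplane arrangement. Since $B_{\le l}$ and $B_{>l}$ are independent, the labels carry information at most $D_l\ln(em/D_l)$ about $B_{\le l}$. By the chain rule, some label $\sigma_\mu$ adds at most $1/m$ of this bound to the preceding ones.

Let $p$ and $q$ be the conditional probabilities of $\sigma_\mu=1$ given $x^\mu$ and the preceding examples, with and without knowledge of $B_{\le l}$. The added information is $\mathbb E\,\mathrm{KL}(p\|q)$. Predicting by $\operatorname{sign}f_{\le l}$ shows that $\mathbb E\min(p,1-p)\le\epsilon^{(l)}$. Also $\mathbb E\min(q,1-q)=\epsilon_{\rm opt}(\mu-1)\ge\epsilon_{\rm opt}(m)$. Relative entropy dominates squared Hellinger distance, so

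$$\sqrt{\min(q,1-q)}\le\sqrt{\min(p,1-p)}+\sqrt{\mathrm{KL}(p\|q)}.$$

Minkowski's inequality gives (5) and completes the proof of Theorem 1.

We turn to the SVM. Vapnik's two leave-one-out bounds use either the dimension or the margin [1]; Ref. [14] gives a related refinement. We need a bound that combines the two.

*Suppose that the unit vectors $z_\mu=\sigma_\mu\Psi(x^\mu)$ lie within distance $\sqrt\tau$ of a $D$-dimensional subspace $V$, where $0<\tau\le1$. Then the number of leave-one-out errors is at most*

$$20D\log_2(1/\tau)+8\tau|w|^2. \tag{11}$$

To see this, write $w=\sum_\nu\alpha_\nu z_\nu$. The Lagrange multipliers $\alpha_\nu\ge0$ vanish unless $w\cdot z_\nu=1$, so $\sum_\nu\alpha_\nu=|w|^2$. Let $w^\mu$ be the solution without example $\mu$, and suppose that $w^\mu\cdot z_\mu\le0$. Set $d_\mu=w-w^\mu$ and $J_{\mu\nu}=d_\mu\cdot z_\nu$.

Then $J_{\mu\mu}\ge1$, while $J_{\mu\nu}\le0$ for every $\nu\ne\mu$ with $\alpha_\nu>0$. Since $w$ is feasible for the reduced problem, $d_\mu\cdot w^\mu\ge0$. Hence

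$$|d_\mu|^2\le d_\mu\cdot w=\alpha_\mu J_{\mu\mu}-\sum_{\nu\ne\mu}\alpha_\nu|J_{\mu\nu}|. \tag{12}$$

As $J_{\mu\mu}\le|d_\mu|$, it follows that $\alpha_\mu\ge1$.

Let $I$ be the set of errors with $\alpha_\mu\in[a,2a)$, where $a\ge1$ is a power of two and $a\le1/(8\tau)$. Consider the matrix $U=(J_{\mu\nu}/J_{\mu\mu})_{\mu,\nu\in I}$. Its diagonal entries equal 1. By (12), the other entries in each row have absolute sum at most 2. Thus $\|U\|_F^2\le5|I|$.

Splitting $z_\nu$ along $V$ and $V^\perp$ gives $U=U_1+U_2$, with $\operatorname{rank}U_1\le D$. By (12), $|d_\mu/J_{\mu\mu}|^2\le2a$. So $U_2$ is a product of two matrices with Frobenius norms at most $\sqrt{2a|I|}$ and $\sqrt{\tau|I|}$, and its trace norm is at most $|I|/2$. If $\Pi$ projects onto the row space of $U_1$, then

$$|I|=\operatorname{tr}(U\Pi)+\operatorname{tr}\big(U_2(1-\Pi)\big)\le\sqrt{5|I|D}+|I|/2.$$

Therefore $|I|\le20D$. There are at most $\log_2(1/\tau)$ such classes. Every remaining error has $\alpha_\mu>1/(8\tau)$, so there are at most $8\tau|w|^2$ of them. This proves (11).

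From here on, $m$ exceeds a large absolute constant; smaller values are covered by $\mathcal E(m)\ge1/m$. Put $l_0=\lfloor18\ln\lambda/\ln(N/\lambda)\rfloor$, so that $D_{l_0}\le2\lambda^{18\kappa}$. The main estimate is the following.

*Suppose that $l\le l'$, $l_0\le l'\le N/4$, and that $s=\sqrt{\tau_l}$ satisfies*

$$ms\le\lambda^2n_{l+1},\qquad ms\lambda^8\le n_{l'+1}. \tag{13}$$

*Then, reading $\tau_l/\tau_{l'}$ as 1 when $l=l'$,*

$$\epsilon_g(m)\le C\Big(\frac{\lambda D_l}{m}+s\,\frac{\tau_l}{\tau_{l'}}\Big). \tag{14}$$

This is trivial if $\tau_l>1/14$, so assume otherwise. Write $f_0=f_{\le l}$ and $Z=f_{>l}$, and take $m+1$ examples. The mean number of leave-one-out errors is $(m+1)\epsilon_g(m)$. Events of probability $C/m$ can therefore be discarded.

If $\tau_l\le m^{-6}$, then outside such an event all examples satisfy $|Z|<m^{-2}\le|f_0|$. The vector $m^2B_{\le l}$ is then feasible, and (11) with $\tau=m^{-6}$ gives (14).

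It remains to treat $m^{-6}<\tau_l\le1/14$ with $\tau':=\tau_{l'}>0$. Following an observation of Ref. [2], we let the high-order weights store the examples that the low-order part gets wrong. The difficulty is to control the crosstalk at every example, although the number of examples may far exceed $n_{l'+1}$. This takes two preliminary estimates.

The first concerns the kernel $H=K_{>l'}$:

$$\mathbb P\big(|H(x,x')|>\tau'\lambda^{-2}\big)\le3m^{-4}. \tag{15}$$

Write $H=\sum_{j>l'}n_j\Lambda_jQ_j$, where $Q_j$ is the average of $\chi_\rho(x)\chi_\rho(x')$ over $|\rho|=j$. These normalized Krawtchouk polynomials satisfy

$$(N-j)Q_{j+1}=NtQ_j-jQ_{j-1}.$$

Except with probability $2m^{-4}$, we have $|t|\le t_0=\sqrt{8\lambda/N}\le1/5$. For $j\le N/4$, induction then gives

$$|Q_j|\le\Big(\tfrac43t_0+\sqrt{4j/3N}\Big)^j.$$

The bracket is always below $0.85$. For $j\le\lambda$ it is also below $5\sqrt{\lambda/N}\le(\lambda/N)^{1/6}$. Hence $|Q_j|\le\lambda^{-3}$ for $l_0<j\le N/4$.

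By (7), the part of $H$ with $j>N/4$ has mean square at most $\tau'^2e^{-N/4}$. It exceeds $\tau'\lambda^{-3}$ in modulus with probability at most $m^{-4}$. This proves (15).

The second estimate says that the boundary layer is spread evenly over the high-order features. Define

$$W=3s\sqrt\lambda,\qquad S=\{x:|f_0(x)|\le W\},\qquad T_j=\mathbb E_x[1_S\Psi_{>j}\Psi_{>j}^\top].$$

We claim that for $j\in\{l,l'\}$, with probability at least $1-C/m$, the operator norm obeys

$$\Theta_j:=\frac{m\|T_j\|}{\tau_j}\le\frac{30\,ms\lambda}{n_{j+1}}+m^{-1/2}. \tag{16}$$

The indicator of $[-W,W]$ is bounded by

$$F(y)=2e^{-y^2/2W^2}=\frac{2W}{\sqrt{2\pi}}\int e^{-W^2\omega^2/2+i\omega y}\,d\omega .$$

Split $F=F_1+F_2$, where $F_1$ contains the frequencies $|\omega|\le5\sqrt\lambda$. Then $|F_1|\le30s\lambda$ and $|F_2|\le2$. By (7), $F_1$ contributes at most the first term in (16).

If $|t|\le1/4$, the covariance matrix of $f_0(x)$ and $f_0(x')$ has both eigenvalues at least $13/14-5/8-1/14>1/5$. Integrating their characteristic function gives

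$$\big|\mathbb E\,F_2(f_0(x))F_2(f_0(x'))\big|\le CW^2\Big(\int_{|\omega|>5\sqrt\lambda}e^{-\omega^2/10}\,d\omega\Big)^2\le Cm^{-4}.$$

Pairs with $|t|>1/4$ have probability at most $2e^{-N/32}\le2m^{-6}$. Since $|K_{>j}|\le\tau_j$, the matrix $\mathbb E_x[F_2(f_0)\Psi_{>j}\Psi_{>j}^\top]$ has mean squared Frobenius norm at most $C\tau_j^2m^{-4}$. Markov's inequality completes the proof of (16). Under (13) it gives

$$\Theta_l\le C\lambda^3,\qquad\Theta_{l'}\le C\lambda^{-7}. \tag{17}$$

We now construct a feasible weight vector. Let $\bar\sigma=2\Phi(f_0/s)-1$ be the mean label given $f_0$. Define the centered Hebbian correction

$$\phi=1_S\,(|f_0|+s)(\sigma-\bar\sigma),\qquad v=\frac1{\tau'}\sum_\mu\phi(x^\mu)\Psi_{>l'}(x^\mu).$$

At every input with $|Z|<W$,

$$\sigma(f_0+\phi)\ge s. \tag{18}$$

Outside $S$ this holds because $\sigma f_0>W$. Inside $S$, if $\sigma f_0\le0$, it follows from $1-\sigma\bar\sigma\ge1$. Otherwise the left side is at least $s[u+2\Phi(-u)]$ with $u=|f_0|/s$, and the bracket increases from 1 at $u=0$.

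Given $f_0$, both $|\sigma-\bar\sigma|$ and its square have mean $1-\bar\sigma^2\le4\Phi(-u)$. The density of $f_0(x)$ is bounded, so

$$\mathbb E(\phi^2+s|\phi|)\le Cs^3. \tag{19}$$

The field of $v$ at example $\nu$ is $\phi(x^\nu)+\Delta_\nu$, where the crosstalk is

$$\Delta_\nu=\frac1{\tau'}\sum_{\mu\ne\nu}\phi(x^\mu)H(x^\mu,x^\nu).$$

We show that $|\Delta_\nu|\le s/2$ for all $\nu$, with probability at least $1-C/m$. By (15), we may replace $H$ by its truncation $\tilde H=H\,1\{|H|\le\tau'\lambda^{-2}\}$. Fix $x^\nu$ and a field $f_0$ satisfying (17). Then

$$\mathbb E_x[1_S\tilde H(x,x^\nu)^2]\le\|T_{l'}\|\,\tau'=\tau'^2\,\Theta_{l'}/m. \tag{20}$$

Given also $Z$, the truncated crosstalk is a sum of $m$ independent terms. Since $|\phi|\le4W$, each term is at most $12s\lambda^{-3/2}$ in modulus. By (20), their total variance is at most $16W^2\Theta_{l'}\le Cs^2\lambda^{-6}$. Bernstein's inequality puts the sum within $s/4$ of its conditional mean $Y$, except with probability $2e^{-c\lambda^{3/2}}$.

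That mean is

$$Y=\sum_{x\in S}c_x\phi(x),\qquad c_x=\frac{m\,\tilde H(x,x^\nu)}{2^N\tau'},\qquad\sum_{x\in S}c_x^2\le2^{-N}m\,\Theta_{l'}.$$

To bound it we use the Gaussian Hölder inequality of Ref. [15]. If centered jointly Gaussian variables $Z_x$, each of variance $s^2$, have covariance matrix at most $ps^2I$, then for nonnegative measurable functions $F_x$,

$$\mathbb E\prod_xF_x(Z_x)\le\prod_x\big(\mathbb EF_x(Z_x)^p\big)^{1/p}.$$

The covariance matrix of $(Z(x))_{x\in S}$ has norm $2^N\|T_l\|$, so we may take $p=2^N\Theta_l/m$. Each $\phi(x)$ is a centered function of $Z(x)$, with values in an interval of length at most $4W$. Hoeffding's lemma now gives, for all real $\zeta$,

$$\mathbb Ee^{\zeta Y}\le\exp\Big(2\zeta^2W^2p\sum_xc_x^2\Big)\le\exp\big(2\zeta^2W^2\Theta_l\Theta_{l'}\big).$$

By (17), $|Y|\le s/4$ except with probability $2e^{-c\lambda^3}$. A union bound over $\nu$ proves the claim about the crosstalk.

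All examples also satisfy $|Z|<W$, except with probability $C/m$. On the intersection of these events, (18) shows that $(2/s)(B_{\le l}+v)$ is feasible. Consequently

$$\tau_l|w|^2\le4|B_{\le l}|^2+\frac4{\tau'}\sum_\nu\Big(\phi(x^\nu)^2+\frac s2|\phi(x^\nu)|\Big).$$

By (19), the right side has mean at most $4D_l+Cms^3/\tau'$. Inserting this into (11) proves (14).

Theorem 2 follows by choosing the degrees. All indices chosen below are at most $N/5$, since $n_{\lfloor N/5\rfloor}>m^2$ and $L\le m$.

For the factor $L$, let $l^*$ attain the minimum in (2). Take $l=l'$ to be the smallest index at least $\max(l^*,l_0)$ with $m\sqrt{\tau_l}\,\lambda^8\le n_{l+1}$. Then $\sqrt{\tau_l}\le\mathcal E(m)$.

If $l=l^*$ or $l=l_0$, we have $D_l\le2\lambda^{18\kappa}m\mathcal E(m)$. Otherwise the condition fails at $l-1\ge l^*$, and so $D_l\le2n_l\le2\lambda^8m\mathcal E(m)$. In each case (14) gives $\epsilon_g\le CL\,\mathcal E(m)$.

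For the factor $R^3$, we may assume that $R^3\le L$. Put $E=\mathcal E(m/L)$, so that $E\le R\,\mathcal E(m)$. If $E=1$ there is nothing to prove. Otherwise $mE\ge L$. Choose $l$ and $l'$ as large as possible subject to

$$D_l\le\frac{mE}{\lambda},\qquad D_{l'}\le\frac{mLE}{2R}=\tfrac12\,mL\,\mathcal E(mL).$$

The minimizing index for $\mathcal E(m/L)$ satisfies the first condition, so $s\le E$. The definition of $\mathcal E(mL)$ gives $\sqrt{\tau_{l'}}\ge E/(2R)$.

Because $L/R\ge\lambda^{20\kappa}$, we have $l'\ge\max(l,l_0)$. Maximality gives $n_{l+1}\ge mE/(2\lambda)$ and $n_{l'+1}\ge mE\lambda^{20}/4$, so (13) holds. Equation (14) yields

$$\epsilon_g\le CR^2E\le CR^3\,\mathcal E(m),$$

and Theorem 2 is proved.

We illustrate these results for three types of fixed kernel as $N\to\infty$. Constants may now depend on the kernel. Let $X_p$ be the number of coordinates drawn an odd number of times in $p$ independent uniform draws from $\{1,\dots,N\}$. Expanding $t^p$ shows that

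$$\tau_l=\sum_pk_p\,\mathbb P(X_p>l). \tag{21}$$

Suppose first that $\sum_{p>j}k_p\sim\gamma j^{-a}$ with $a>0$. This includes the Laplace kernel $k(t)=e^{-\sqrt{2-2t}}$, for which Karamata's Tauberian theorem gives $a=1/2$ and $\gamma=\sqrt{2/\pi}$. Let $\ln m/\ln N\to\infty$ with $m\le2^{(1-\delta)N}$, and define $l$ by $D_l\le m<D_{l+1}$. Then $l\to\infty$ and $l\asymp\lambda/\ln(eN/\lambda)$.

The mean $\mathbb EX_p=\frac N2[1-(1-2/N)^p]$ crosses $l$ at $p\sim p_l=-\frac N2\ln(1-2l/N)\asymp l$. Fix a small $\eta>0$. For $p\le(1-\eta)p_l$, the bounded differences inequality gives $\mathbb P(X_p>l)\le e^{-c\eta^2l}$.

The parities of distinct coordinates are negatively correlated, since $(1-4/N)^p\le(1-2/N)^{2p}$. Thus $\operatorname{Var}X_p\le\mathbb EX_p$, and $\mathbb P(X_p>l)\to1$ uniformly for $p\ge(1+\eta)p_l$. It follows that $\tau_l\sim\gamma p_l^{-a}$.

Apply (4) at degree $\lceil(1+\eta)l\rceil$ and (5) at degree $\lfloor(1-\eta)l\rfloor$. The corrections are exponentially small in $l$. Letting $\eta\to0$ gives the exact law

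$$\epsilon_{\rm opt}(m)\sim\frac{\sqrt\gamma}{\pi}\Big[-\frac N2\ln\Big(1-\frac{2l}N\Big)\Big]^{-a/2}. \tag{22}$$

The staircase has merged into a smooth curve. By (3), (22) and $\ln L=o(\lambda)$, the ratio $R$ is bounded. For $m\le e^{N/200}$ we therefore have

$$\epsilon_g(m)\asymp\epsilon_{\rm opt}(m)\asymp\Big[\frac{\ln(N/\ln m)}{\ln m}\Big]^{a/2}. \tag{23}$$

Next take the Gaussian kernel $k(t)=e^{t-1}$ and $\ln m=N^\beta$, with $0<\beta<1$. Equation (21) gives

$$\frac{e^{-1}(1-l/N)^l}{(l+1)!}\le\tau_l\le\frac1{(l+1)!}.$$

At $l\sim yN^\beta/\ln N$, the two terms in (2) are $m^{(1-\beta)y-1+o(1)}$ and $m^{-\beta y/2+o(1)}$. They balance at $y=2/(2-\beta)$, so

$$\epsilon_g(m)=m^{-\beta/(2-\beta)+o(1)}. \tag{24}$$

The exponent moves continuously from 0, its value on polynomial scales, to 1, its value for a perceptron. No algorithm has a better one.

Finally take $k(t)=(1-q)t/(1-qt)$ with $0<q<1$. Up to constant factors, (21) is the probability that the walk $X_p$ reaches $l+1$ when it survives each step with probability $q$. This probability is $\prod_{j\le l}u_j$, where $u_j$ is the probability of getting from $j$ to $j+1$. Conditioning on the first step gives

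$$u_j=\frac{q(1-j/N)}{1-q(j/N)\,u_{j-1}}.$$

For $j\le N/4$ this recursion contracts by a factor of at most $1/3$, so $u_j$ lies within $C/N$ of its fixed point. Hence $\tau_l\asymp e^{-N\Sigma(l/N)}$, with

$$\Sigma(\theta)=\int_0^\theta\ln\frac{1+\sqrt{1-4q^2y(1-y)}}{2q(1-y)}\,dy .$$

For $m=e^{rN}$ with $0<r\le1/200$, balancing the terms in (2) gives

$$\lim_{N\to\infty}\frac{\ln\epsilon_g}{N}=-\frac{\Sigma(\theta)}2,\qquad\text{where}\quad h(\theta)+\frac{\Sigma(\theta)}2=r. \tag{25}$$

This exponent is again optimal among all algorithms.

Some questions remain open. We have not determined the prefactor of the SVM error, so the detailed shape of the steps computed in Ref. [2] is neither confirmed nor refined here. We do not know whether the factor $L$ is needed on steep parts of the curve, or whether Theorem 2 holds on the full range of Theorem 1.

---

[1] V. N. Vapnik, *The Nature of Statistical Learning Theory* (Springer, New York, 1995); *Statistical Learning Theory* (Wiley, New York, 1998).

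[2] R. Dietrich, M. Opper and H. Sompolinsky, Phys. Rev. Lett. **82**, 2975 (1999); cond-mat/9811421.

[3] H. Yoon and J.-H. Oh, J. Phys. A **31**, 7771 (1998).

[4] M. Opper and R. Urbanczik, Phys. Rev. Lett. **86**, 4410 (2001).

[5] H. Cui, B. Loureiro, F. Krzakala and L. Zdeborová, arXiv:2201.12655.

[6] B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari, Ann. Statist. **49**, 1029 (2021).

[7] L. Xiao, H. Hu, T. Misiakiewicz, Y. M. Lu and J. Pennington, arXiv:2205.14846.

[8] T. Misiakiewicz and B. Saeed, arXiv:2403.08938.

[9] G. Blanchard, O. Bousquet and P. Massart, Ann. Statist. **36**, 489 (2008).

[10] S. Hanneke and A. Kontorovich, arXiv:2609.17845.

[11] G. Yang and H. Salman, arXiv:1907.10599.

[12] D. Haussler, M. Kearns and R. E. Schapire, Machine Learning **14**, 83 (1994).

[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000).

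[14] V. Vapnik and O. Chapelle, Neural Comput. **12**, 2013 (2000).

[15] W.-K. Chen, N. Dafnis and G. Paouris, Adv. Math. **280**, 643 (2015); arXiv:1306.2410, Theorem 1(i).
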